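\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\centering\large\bfseries}{\S\thesection.}{1em}{}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\bH}{\mathbf H}
\newcommand{\bHO}{\mathbf H_{\mathbf O}}
\newcommand{\bK}{\mathbf K}
\newcommand{\sC}{\mathcal C}
\newcommand{\sP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Greg}{\Gamma_{\sC_0,\sC_0}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\title{\textbf{The Selberg Trace Formula:\\
Contribution from the Regular Conjugacy Classes\\
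(A Proof by Duality)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Gamma$ be a lattice in a reductive Lie group $G$. In the ninth paper of their series on the trace formula, Osborne and Warner [2-(d)] divide the geometric side into terms $\bK(\bH:\alpha:\Gamma_{\sC,\sC_0})$ and evaluate the regular ones, those with $\sC=\sC_0$. Their main result, Theorem 5.4, says that
\[
\bK(\bH:\alpha:\Greg)=\sum_{\{\gamma\}_\Gamma\subset\Greg}
\frac1{[\Gamma_\gamma:\Gamma_\gamma\cap L_0]}
\int_{G/A_0(\Gamma_\gamma\cap L_0)}\alpha(x\gamma x^{-1})\,v_{\fa_0}(x:\bH)\,dx,
\]
and expands the right side in Arthur polynomials. Their Theorem 6.3 is an inductive version. We shall give a simpler proof of both, for the same lattices, arithmetic or not.

The existing method is Arthur's [1-(b), \S\S7--8]; see also [1-(d), \S\S8--11]. One first shows that the truncated kernel is integrable, by partitioning $G/\Gamma$ and applying Poisson summation on each piece. One then forms a second truncated kernel, estimates that too, and shows that the two have the same integral. Only the second is unfolded. All this is done for $\bH$ far out, and polynomiality in $\bH$ is a separate theorem. In [2-(d)] the convergence, the comparison, and the polynomiality are drawn from the long paper [2-(c)]. The partition and the second kernel are still the tools of later work, for instance [3] and [7], respectively.

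Here these steps are replaced by one estimate. We pair the truncated kernel with a bounded function $f$ of compact support. The pairing converges term by term and can be unfolded at once. Each conjugacy class then gives an integral over $X\in\fa_0$. On grouping the parabolics according to the signs of the roots at $X$, the terms cancel in pairs up to
\[
O\big(e^{-c|X|}\,\|f\|_\infty\big).
\]
Because only the supremum norm of $f$ occurs, the truncated kernel is integrable. Letting $f$ increase to $1$ gives the formula. The argument works for every $\bH$ and every $\alpha\in C^1_c(G)$. It depends on regularity and says nothing about the terms with $\sC\ne\sC_0$.

The supporting arguments also become shorter. The arithmetic and rank-one factors of $\Gamma$ need not be separated. A Riemann sum replaces both the topological count of $\Gamma\cap N$-conjugacy classes in [2-(d), \S3] and the index computations in [2-(d), \S6]. We assume classical reduction theory, as stated in \S2, and standard facts about Lie groups. No result of [2-(c)] or [2-(d)] is used.

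Several ingredients are borrowed. Proposition 2.2 is a variant of [2-(d), Proposition 2.2]. The grouping of parabolics by a \emph{fixed} regular vector comes from [1-(a)], [1-(b)] and [2-(d), Lemma 5.2]. The identities of \S4 are due to Langlands and Arthur, and the inner product argument for them is known (cf.\ [9, \S1]). The operator applied to $f$ in \S5 is a mixed truncation of the kind studied by Jacquet, Lapid and Rogawski [5] and by Zydor [9]. Bounding a difference of constant terms by a derivative is the classical source of rapid decay. Our contribution is to combine these by duality, so that one estimate gives both convergence and evaluation.

The group theory occupies \S\S2--3, and \S4 sets out the truncation and the weights. The estimate is Proposition 5.3. The main result is Theorem 5.4, and its inductive form is Theorem 6.1.

\section{Cuspidal Parabolics and the Elements of $\Gamma$}

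In this section we fix the setting and put the definition of $\Greg$ in a convenient form.

The pair $(G,\Gamma)$ is subject to the standing assumptions of [2-(a)]. In particular, $G$ is of Harish-Chandra class. Let $K$ be a maximal compact subgroup, $(\ ,\ )$ the Killing form, and $\sC_\Gamma$ the set of $\Gamma$-cuspidal parabolic subgroups, $G$ included. We use the following basic facts ([2-(a), Chapter 2], [6, Chapter 2]).

\begin{itemize}
\item[(R1)] Each $P\in\sC_\Gamma$ has a decomposition $P=MAN$, unique up to conjugation by $N$, which permutes the Levi subgroups $L=MA=Z_G(A)$ simply transitively. The algebra $\fa=\fa_P\subset[\fg,\fg]$ is split and orthogonal to $\fm$, and $S=MN$ preserves the Haar measure of $N$. Identify $\fa$ with its dual. The roots of $\fa$ in $\fn$ are sums of simple roots, which form a basis $\Sigma^0_P$ of $\fa$. The members of $\sC_\Gamma$ containing $P$ are the $P_F$, $F\subset\Sigma_P^0$, where $\fa_F=F^\perp$.

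\item[(R2)] We have $\Gamma\cap P\subset S$, and $N/\Gamma\cap N$ is compact. The projection $\Gamma_M$ of $\Gamma\cap P$ to $M$ is a lattice, and $(M,\Gamma_M)$ is again a pair of the present kind. Its cuspidal parabolics are the $P'\cap M$, where $P'\in\sC_\Gamma$ and $P'\subset P$.

\item[(R3)] There are finitely many $\Gamma$-conjugacy classes in $\sC_\Gamma$. The group $G$ is a finite union of sets $\Omega A[t]\Gamma$. Here $\Omega$ is compact, $A$ is a split component of a minimal member of $\sC_\Gamma$, and $A[t]=\{a: a^\lambda\le t\text{ for all simple }\lambda\}$.
\end{itemize}

Write $r(P)=\dim\fa_P$ for the rank of $P$. We give $K$ and $N/\Gamma\cap N$ volume one, give $A$ its Euclidean measure, and determine $dm$ by
\[
dx=dk\,dm\,dn\,da\qquad(x=kmna).
\]
Let $\xi_P\in\bigwedge^{\dim N}\fn$ be an element of volume one. The stabilizer of its line in $\bigwedge\fg$ is $P$, and $\xi_{\delta P\delta^{-1}}=\pm\delta\xi_P$ for $\delta\in\Gamma$. Fix a $K$-invariant norm on $\bigwedge\fg$. The next fact and its proof are well known.

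\begin{lemma}
A bounded set contains $\xi_P$ for only finitely many $P\in\sC_\Gamma$.
\end{lemma}

\begin{proof}
It is enough to consider the conjugates of one $P$. The set $\log(\Gamma\cap N)$ contains a lattice $\mathcal L$ of the vector space $\fn$ [8]. If $\delta\xi_P$ stays bounded, the lattices $\Ad(\delta)\mathcal L$ have bounded covolume in their spans. They exponentiate into $\Gamma$, so they have no short nonzero vectors. By Minkowski's theorem they have bounded bases. The exponentials of these bases lie in a finite subset of $\Gamma$, which leaves finitely many possibilities for $\Ad(\delta)\fn$.
\end{proof}

For $\gamma\in\Gamma$, put
\[
\sP(\gamma)=\{P\in\sC_\Gamma:\gamma\in P\},
\]
and let $\sP_0(\gamma)$ be the set of its minimal members. A subscript $\gamma$ on $\Gamma$, $M$ or $N$ denotes the centralizer.

\begin{proposition}
Let $C\subset G$ be compact. Consider the pairs $(x,\gamma)\in G\times\Gamma$ such that
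\[
x\gamma x^{-1}\in C,\qquad \|x\xi_P\|\ge1\ \text{ for all }P\in\sP(\gamma)\text{ of rank one}.
\]
The $x$ that occur are bounded modulo $\Gamma$. Those that occur with a given $\gamma$ are bounded modulo $\Gamma_\gamma$.
\end{proposition}

\begin{proof}
The conditions are preserved by $(x,\gamma)\mapsto(x\delta,\delta^{-1}\gamma\delta)$. So we may take $x\in\Omega a$, $a\in A[t]$, as in (R3), and must bound each $a^\lambda$ from below.

Let $P$ be the parabolic of rank one obtained by omitting the simple root $\lambda$. The $G$-module generated by $\xi_P$ is generated by the nilradical opposite to $\fn$. Hence
\[
\gamma\xi_P=b\,\xi_P+\sum_\mu\xi_\mu,\qquad
a\gamma a^{-1}\xi_P=b\,\xi_P+\sum_\mu a^{-\mu}\xi_\mu,
\]
where the $\xi_\mu$ are weight vectors and each $\mu$ is a sum of simple roots involving $\lambda$. As $a\gamma a^{-1}$ is bounded, $b=O(1)$ and $\xi_\mu=O(a^\lambda)$. By Lemma 2.1, $\gamma\xi_P$ lies in a fixed finite set. If $a^\lambda$ is small enough, all the $\xi_\mu$ therefore vanish, and $\gamma\in P$. But then $1\le\|x\xi_P\|=O(a^\lambda)$. This proves the first assertion.

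If $x\delta$ lies in a fixed compact set, then $\delta^{-1}\gamma\delta$ lies in a fixed finite set. For a given $\gamma$, this confines $\delta$ to finitely many cosets $\Gamma_\gamma\delta_j$, which proves the second.
\end{proof}

\begin{proposition}
Let $P_1\in\sP_0(\gamma)$ and $P\in\sP(\gamma)$. Then some Levi subgroup of $P_1$ lies in a Levi subgroup of $P$. In particular, all members of $\sP_0(\gamma)$ have the same dimension.
\end{proposition}

\begin{proof}
By Bruhat's lemma, we can choose $A$ and $A_1$ in a common maximal split torus. Let $a_t\in A$ contract $N$ as $t\to\infty$. Then $a_t\gamma a_t^{-1}$ stays bounded in $P_1$. Denote the projection $P_1\to M_1$ by a bar. Since $\bar\gamma$ lies in no proper cuspidal parabolic of $M_1$, Proposition 2.2 shows that $\bar a_t$ is bounded modulo $\Gamma_{M_1}$.

Put $U=N\cap P_1$. For $u\in\Gamma\cap U$ we have $\bar a_t\bar u\bar a_t^{-1}\to1$, so $\bar u=1$ by the discreteness of $\Gamma_{M_1}$. Now $U$ is the stabilizer of $\xi_{P_1}$ in $N$. By Lemma 2.1, $(\Gamma\cap N)U$ is closed in $N$, and so $U/\Gamma\cap U$ is compact. Thus $\bar U$ is compact.

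The algebra $\fn\cap\fl_1$ lies in $[\fa,\fl_1]\subset\fm_1$, so its exponential lies in $\bar U$. Hence $\fn\cap\fl_1=0$. The nonzero weights of $\fa$ in $\fl_1$ come in opposite pairs, so there are none. Therefore $\fa$ is central in $\fl_1$, and $L_1\subset L$.
\end{proof}

For $\gamma\in S$, put
\[
D_P(\gamma)=|\det(\Ad(\gamma)|\fn-1)|.
\]
This depends only on $\gamma N$, and it is nonzero exactly when $N_\gamma=\{1\}$.

Fix an association class $\sC_0$ and write $\Delta=\Greg$. By definition, $\gamma\in\Delta$ when $\sC_0$ contains both a member of $\sP_0(\gamma)$ and a $P$ that is minimal subject to $\gamma\in P$ and $N_\gamma=\{1\}$. Associate parabolics have equal dimension, so Proposition 2.3 puts this $P$ in $\sP_0(\gamma)$. Thus
\begin{equation}\label{Delta}
\Delta=\{\gamma\in\Gamma: D_{P_0}(\gamma)\ne0\text{ for some }P_0\in\sP_0(\gamma)\cap\sC_0\}.
\end{equation}

\section{The Geometry of $\Greg$}

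This section establishes two properties of an element $\gamma\in\Delta$. Its orbital integral has compact support modulo a split component $A_0$, and $\sP(\gamma)$ is described by the chambers of $\fa_0$.

We need a standard lemma of Harish-Chandra, proved by induction along a central series. Let $\gamma\in S$ and $D_P(\gamma)\ne0$. If $U\subset N$ is a connected subgroup normalized by $\gamma$, then $n\mapsto n\gamma n^{-1}$ is a diffeomorphism of $U$ onto $\gamma U$. Moreover,
\begin{equation}\label{HC}
\int_N\varphi(n\gamma n^{-1})\,dn=D_P(\gamma)^{-1}\int_N\varphi(\gamma n)\,dn .
\end{equation}
In particular, $\gamma$ lies in exactly one Levi subgroup of $P$.

For $\gamma$ and $P_0$ as in \eqref{Delta}, call this Levi subgroup $L_0=M_0A_0$. By its uniqueness,
\[
\Theta:=\Gamma_\gamma\cap P_0=\Gamma_\gamma\cap L_0\subset M_0 .
\]
We write $L_0(\gamma)$, $A_0(\gamma)$, $\Theta(\gamma)$ when $\gamma$ varies.

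\begin{proposition}
Let $C\subset G$ be compact. The set $\{x:x\gamma x^{-1}\in C\}$ is compact modulo $A_0\Theta$ for every $\gamma\in\Delta$. It is empty for all but finitely many $\Gamma$-conjugacy classes in $\Delta$.
\end{proposition}

\begin{proof}
By (R3) we may fix $P_0$. Suppose that $x\gamma x^{-1}\in C$. After multiplying $x$ on the right by an element of $A_0(\gamma)$, we have $x=ks$ with $s\in S_0$. Project the relation $s\gamma s^{-1}\in KCK\cap S_0$ to $M_0$ and apply Proposition 2.2 there. Since $N_0/\Gamma\cap N_0$ is compact, we obtain $\delta\in\Gamma\cap P_0$ with $x\delta$ in a fixed compact set. Then $\delta^{-1}\gamma\delta$ lies in a fixed finite set. For a given $\gamma$, this confines $\delta$ to finitely many cosets $\Theta\delta_j$. Both assertions follow.
\end{proof}

Taking $C=\{\gamma\}$, we see that $(M_0)_\gamma/\Theta$ is compact.

\begin{proposition}
Let $\gamma\in\Delta$. Then $D_P(\gamma)\neq0$ for all $P\in\sP(\gamma)$. The members of $\sP_0(\gamma)$ have split component $A_0$, and they correspond bijectively to the chambers of $\fa_0$.
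\end{proposition}

\begin{proof}
Let $P\in\sP(\gamma)$. By Proposition 2.3, a Levi subgroup of $P$ contains a Levi subgroup $L'$ of $P_0$. Then $P\cap P_0=L'U$, where $U=P\cap N_0$ is connected, being the stabilizer of $\xi_P$ in $N_0$. Harish-Chandra's lemma conjugates $\gamma$ into $L'$ by an element of $U$. So $L_0$ itself lies in a Levi subgroup $L=MA$ of $P$. As $\gamma$ fixes no nonzero vector in $\fn_0$ or in its dual, its fixed space in $\fg$ lies in $\fl_0\subset\fl$. Hence $D_P(\gamma)\ne0$.

The homomorphism $(M_0)_\gamma\to P/S$ is trivial on the cocompact subgroup $\Theta$, and so is trivial. Given $X\in\fa\subset\fl_0$, write $X=X'+X_0$ with $X'\in\fm_0$ and $X_0\in\fa_0$. Then $\gamma$ fixes $X'$, whence $X'\in\fm$. Thus $X'$ is orthogonal to both $X$ and $X_0$, and $(X',X')=0$. Since $X'$ is a split element of $[\fg,\fg]$, it vanishes. So $A\subset A_0$. If $P$ is minimal, we can exchange $P$ and $P_0$, and get $A=A_0$.

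It remains to show that every chamber occurs. It suffices to cross the wall of $P_0$ belonging to a simple root $\lambda$. By (R2), applied to $(P_0)_{\{\lambda\}}$, we may assume that $\dim A_0=1$. If the opposite chamber does not occur, then $\sP(\gamma)=\{P_0,G\}$, so $\Gamma_\gamma$ normalizes $P_0$ and lies in $S_0$. Proposition 2.2 then makes the half-line $\{a\in A_0:\|a\xi_{P_0}\|\ge1\}$ bounded modulo $S_0$, which is absurd.
\end{proof}

Thus $L_0$ does not depend on $P_0$, and $\sP(\gamma)$ is the finite set called $\sP(L_0(\gamma))$ in [2-(d)]. We record three consequences.
\begin{itemize}
\item[(1)] The index $[\Gamma_\gamma:\Theta]$ is finite, because $\Gamma_\gamma$ permutes $\sP_0(\gamma)$.
\item[(2)] If $\gamma\in\Delta\cap P$, then $\gamma(\Gamma\cap N)\subset\Delta$. To see this, use \eqref{Delta} with a $P_0\subset P$.
\item[(3)] Let $\Lambda\in\fa_0$ be regular, that is, orthogonal to no root. Every $P\in\sP(\gamma)$ equals $(P_0)_F$ for exactly one pair $(P_0,F)$ with $P_0\in\sP_0(\gamma)$ and $(\lambda,\Lambda)>0$ for all $\lambda\in F$. Indeed, the $P_0\subset P$ correspond to the chambers cut out by the roots of $\fa_0$ in $\fl$, and $\Lambda$ lies in just one of these.
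\end{itemize}

\section{Rappel: Truncation and Weights}

We now recall the objects that enter the theorem, with short proofs of the combinatorial facts about them.

For $x\in KaS$, put $H_P(x)=\log a$. The various split components of $P$ are identified through $P/S$. A truncation parameter $\bH$ provides points $\bH(P)\in\fa_P$ such that the vectors
\[
T_P(x)=\bH(P)-H_P(x)
\]
are compatible with the projections $\fa_{P'}\to\fa_P$ $(P'\subset P)$ and satisfy $T_{\delta P\delta^{-1}}(x)=\Ad(\delta)T_P(x\delta)$ for $\delta\in\Gamma$ (cf.\ [2-(b)], [4]). Nothing more will be required of $\bH$.

Let $\chi_P$ be the characteristic function of the open cone spanned by $\Sigma_P^0$. The kernels and their truncation are
\begin{align*}
K_{\alpha,\Delta}(P:x)&=\sum_{\gamma\in(\Delta\cap P)/(\Gamma\cap N)}\int_N\alpha(x\gamma nx^{-1})\,dn,\\
Q(x)&=\sum_{P\in\sC_\Gamma}(-1)^{r(P)}\chi_P(T_P(x))\,K_{\alpha,\Delta}(P:x).
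\end{align*}
For $P$ of rank one, $\chi_P(T_P(x))=1$ means that $\|x\xi_P\|$ is less than a constant depending only on the $\Gamma$-conjugacy class of $P$. In general, $\chi_P$ is the product of the cutoffs of the parabolics of rank one above $P$. So, by Lemma 2.1, the sum defining $Q$ is locally finite, and $Q$ is locally bounded on $G/\Gamma$. By definition,
\[
\bK(\bH:\alpha:\Delta)=\int_{G/\Gamma}Q(x)\,dx .
\]
The convergence of this integral will be proved in \S5.

Fix $\gamma\in\Delta$ and put $\ell_0=\dim\fa_0$. For each $P\in\sP(\gamma)$, use the split component contained in $A_0$. By a \emph{family} we mean a system $T=(T_P)_{P\in\sP(\gamma)}$, $T_P\in\fa_P$, compatible with the projections. Put $|T|=\max|T_P|$. Examples are $T(x)$ and the projections of a single $X\in\fa_0$. Note that
\[
T(x\theta e^{-X})=T(x)+X\qquad(\theta\in\Theta).
\]
Given $P_0\in\sP_0(\gamma)$, write $T_{P_0}=\sum t_\lambda\lambda$ in the basis $\Sigma^0_{P_0}$, and set
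\[
F^-(T)=\{\lambda:t_\lambda\le0\},\qquad F^+(\Lambda)=\{\lambda:(\lambda,\Lambda)>0\}.
\]
Both sets depend on $P_0$. For $P=(P_0)_F$, we have $\chi_P(T_P)=1$ exactly when $F\supset F^-(T)$. So (3) of \S3 gives, for any regular $\Lambda$ and any numbers $c_P$,
\begin{equation}\label{group}
\sum_{P\in\sP(\gamma)}(-1)^{r(P)}\chi_P(T_P)\,c_P
=\sum_{P_0\in\sP_0(\gamma)}\ \sum_{F^-(T)\subset F\subset F^+(\Lambda)}(-1)^{\ell_0-\#F}\,c_{(P_0)_F}.
\end{equation}
We shall apply this to the family $T+X$, with $\Lambda=X$.

\begin{lemma}
There is a $c>0$ with the following property. If $|X|>2|T|$ and $F^-(T+X)\subset F^+(X)$, then some $\lambda\in F^+(X)\setminus F^-(T+X)$ satisfies $(\lambda,X)\ge c|X|$.
\end{lemma}

\begin{proof}
Write $T_{P_0}+X=\sum t_\lambda\lambda$. Then $t_\lambda=O(|X|)$, and
\[
\tfrac12|X|^2\le(T_{P_0}+X,X)=\sum_\lambda t_\lambda(\lambda,X).
\]
The terms with $\lambda\in F^-(T+X)$ or $\lambda\notin F^+(X)$ are $\le0$. So one of the others is at least $|X|^2/(2\ell_0)$.
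\end{proof}

Let $w(T)$ be the sum \eqref{group} with all $c_P=1$. The inner sum then vanishes unless $F^-(T)=F^+(\Lambda)$. By Lemma 4.1, $w(T+X)=0$ for regular $X$ with $|X|>2|T|$. We can therefore define the weight by
\[
v(T)=\int_{\fa_0}w(T+X)\,dX,\qquad v_{\fa_0}(x:\bH)=v(T(x)).
\]
It is right invariant under $A_0\Theta$.

[Note: This is the weight of [2-(d)]. For a fixed regular $\Lambda$, \eqref{group} expresses $w(T+X)$ as a signed sum of characteristic functions of simplicial cones. Integrating $e^{(\Lambda,X)}$ over each gives the usual formula
\[
v(T)=\lim_{\Lambda\to0}\sum_{P_0}\vol(\fa_0/\mathbb Z\Sigma_{P_0}^0)\,
\frac{e^{-(\Lambda,T_{P_0})}}{\prod_{\lambda\in\Sigma^0_{P_0}}(\lambda,\Lambda)},
\]
a polynomial in $T$. If $T$ is a negative orthogonal set, then each $T_{P_0}-T_{P_0'}$ is a nonpositive combination of $\Sigma^0_{P_0}$, and $v(T)$ is the volume of the convex hull of the $T_{P_0}$. For if $-X$ is in the hull, only $P=G$ contributes to $w(T+X)$. If it is not, choose $\Lambda$ with $(\Lambda,T_{P_0}+X)>0$ for all $P_0$; then $F^-(T+X)=F^+(\Lambda)$ never holds.]

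We turn to the Arthur polynomials. For $R=P_F$, let $\tau_P^R(Y)$ be the characteristic function of the condition that $(\lambda,Y)>0$ for all $\lambda\in F$. Let $\chi_P^R$ be the analogue of $\chi_P$ in $M_R$. All these functions are evaluated after orthogonal projection. Following [1-(c), \S2], with the signs appropriate to $G/\Gamma$, put
\[
g_P(Y,Z)=\sum_{R\supset P}(-1)^{r(R)}\tau_P^R(Y)\chi_R(Y+Z),\qquad
p(\Gamma:P:Z)=\int_{\fa_P}g_P(Y,Z)\,dY .
\]
As before, $g_P(Y,Z)$ vanishes unless $F^-(Y+Z)=F^+(Y)$ in $\Sigma_P^0$. That equality forces $(Y,Y+Z)\le0$, and hence $|Y|\le|Z|$. For $P\ne G$ it also fails at $Y=Z=0$, so $g_P(\cdot,0)=0$. Applied in each Levi subgroup, this is Langlands' lemma: the matrices $((-1)^{r(P)-r(R)}\chi_P^R)$ and $(\tau_P^R)$ are mutually inverse. Consequently,
\[
(-1)^{r(P')}\chi_{P'}(Y+Z)=\sum_{P\supset P'}(-1)^{r(P')-r(P)}\chi_{P'}^P(Y)\,g_P(Y,Z).
\]
Summing over $P'\in\sP(\gamma)$, we find for any two families $T$ and $Z$ that
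\begin{equation}\label{splitw}
w(T+Z)=\sum_{P\in\sP(\gamma)}w^P(T)\,g_P(T_P,Z_P),
\end{equation}
where
\[
w^P(T)=\sum_{\gamma\in P'\subset P}(-1)^{r(P')-r(P)}\chi^P_{P'}(T_{P'}).
\]
Write $\fa_0=\fa_0^\dagger\oplus\fa_P$. Then $w^P$ is the function $w$ for $M$, and it depends only on the components of $T$ in $\fa_0^\dagger$. Let $v^P$ be the corresponding weight. Replacing $T$ by $T+X$ and integrating gives
\begin{equation}\label{splitv}
v(T+Z)=\sum_{P\in\sP(\gamma)}v^P(T)\,p(\Gamma:P:Z_P).
\end{equation}

\section{Evaluation of $\bK(\bH:\alpha:\Greg)$}

In this section we prove that $Q$ is integrable and compute its integral. Fix $\alpha\in C_c^1(G)$ and any $\bH$. Write
\[
f^P(x)=\int_{N/\Gamma\cap N}f(xn)\,dn
\]
for the constant term along $P$ of a right $\Gamma\cap N$-invariant function $f$.

\begin{lemma}
$K_{\alpha,\Delta}(P:\cdot)$ is the constant term along $P$ of $\sum_{\gamma\in\Delta\cap P}\alpha(x\gamma x^{-1})$. More precisely, if $\gamma\in\Delta\cap P$ and $\varphi\in C_c(\gamma N)$, then
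\[
\int_{N/\Gamma\cap N}\ \sum_{\eta\in\Gamma\cap N}\varphi(n\gamma\eta n^{-1})\,dn=\int_N\varphi(\gamma n)\,dn .
\]
\end{lemma}

\begin{proof}
Take $\varphi\ge0$. The group $\Gamma\cap N$ acts freely by conjugation on $\gamma(\Gamma\cap N)$. By \eqref{HC}, each orbit contributes $D_P(\gamma)^{-1}$ times the right side. So the identity holds up to a factor, possibly infinite, that does not depend on $\varphi$.

To find the factor, fix $\psi\in C_c(N)$ with $\psi\ge0$ and $\int\psi=1$. Take
\[
\varphi(\gamma n)=\det(\Ad(a)|\fn)\,\psi(ana^{-1}),
\]
and let $a\in A$ contract $N$. The right side is $1$. The integrand on the left is
\[
\det(\Ad(a)|\fn)\sum_\eta\psi\big(a(\gamma^{-1}n\gamma)\,\eta\, n^{-1}a^{-1}\big).
\]
This is a Riemann sum for $\int\psi$. Its cells are the $a(\gamma^{-1}n\gamma)\eta\,\omega\,a^{-1}$, with $\omega$ a bounded fundamental domain for $(\Gamma\cap N)\backslash N$. It tends to $1$ uniformly for bounded $n$, so the factor is $1$.
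\end{proof}

For $\gamma\in\Delta$ and a bounded Borel function $f$ on $G/\Gamma$, put
\[
W_\gamma f(x)=\sum_{P\in\sP(\gamma)}(-1)^{r(P)}\chi_P(T_P(x))\,f^P(x).
\]
By Proposition 3.1, there is a nonnegative $\psi\in C_c^\infty(G)$ whose integral over $xA_0\Theta$ is $1$ whenever $\alpha(x\gamma x^{-1})\ne0$. Put
\[
\beta(x)=\psi(x)\alpha(x\gamma x^{-1}),\qquad
I_\gamma(f:X)=\int_G\beta(x)\,W_\gamma f(xe^{-X})\,dx\quad(X\in\fa_0).
\]
Then $\beta\in C^1_c(G)$, and $\beta=0$ for all but finitely many classes $\{\gamma\}_\Gamma$.

\begin{lemma}
If $f$ has compact support, then
\[
\int_{G/\Gamma}Q(x)f(x)\,dx=\sum_{\{\gamma\}_\Gamma\subset\Delta}\frac1{[\Gamma_\gamma:\Theta(\gamma)]}\int_{\fa_0(\gamma)}I_\gamma(f:X)\,dX .
\]
\end{lemma}

\begin{proof}
Apart from sign, the $\Gamma$-conjugates of $P$ contribute
\[
\int_{G/\Gamma\cap P}\chi_P(T_P(x))\,K_{\alpha,\Delta}(P:x)f(x)\,dx
=\int_{G/\Gamma\cap P}\chi_P(T_P(x))\sum_{\gamma\in\Delta\cap P}\alpha(x\gamma x^{-1})f^P(x)\,dx .
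\]
The equality follows from Lemma 5.1 on integrating first over $N/\Gamma\cap N$. Fold the right side back to $G/\Gamma$ and sum over the classes of $P$. The result is
\[
\int_{G/\Gamma}\sum_{\gamma\in\Delta}\alpha(x\gamma x^{-1})W_\gamma f(x)\,dx
=\sum_{\{\gamma\}_\Gamma}\frac1{[\Gamma_\gamma:\Theta]}\int_{G/\Theta}\alpha(x\gamma x^{-1})W_\gamma f(x)\,dx .
\]
By the choice of $\psi$, the last integral is $\int_{\fa_0}\int_G\beta(xe^X)W_\gamma f(x)\,dx\,dX=\int_{\fa_0}I_\gamma(f:X)\,dX$.

To justify these steps, run them first with $|\alpha|$ and $|f|$, and without the signs. The starting integral is then finite, by local finiteness and the compact support of $f$.
\end{proof}

\begin{proposition}
There are $B,c>0$ such that, for all bounded Borel functions $f$ on $G/\Gamma$ and all regular $X\in\fa_0$,
\[
|I_\gamma(f:X)|\le B\,e^{-c|X|}\sup|f| .
\]
\end{proposition}

\begin{proof}
The bound is trivial for bounded $X$, so assume that $|X|>2|T(x)|$ on the support of $\beta$. For $P_0\in\sP_0(\gamma)$ and $E\subset\Sigma^0_{P_0}$, put
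\[
G_E=\{x\in G:F^-(T(x)+X)=E\}.
\]
This set is defined in terms of $H_{P_0}(x)$, so it is right invariant under $N_0$. By \eqref{group} with $\Lambda=X$, $I_\gamma(f:X)$ is the sum over $P_0$ and $E\subset F^+(X)$ of
\begin{equation}\label{block}
\sum_{E\subset F\subset F^+(X)}(-1)^{\ell_0-\#F}\int_{G_E}\beta(x)\,f^{(P_0)_F}(xe^{-X})\,dx .
\end{equation}
We may assume that $G_E$ meets the support of $\beta$. Lemma 4.1 then supplies $\lambda\in F^+(X)\setminus E$ with $(\lambda,X)\ge c|X|$. Pair each $F$ not containing $\lambda$ with $F'=F\cup\{\lambda\}$. The two terms have opposite signs.

Let $P=(P_0)_F$, $P'=(P_0)_{F'}$, and $U=N\cap M'$. Then $N=U\ltimes N'$, and so
\[
f^P(y)=\int_\omega f^{P'}(yu)\,du .
\]
Here $\omega\subset U$ is a bounded fundamental domain, of volume one, for the projection of $\Gamma\cap N$. Put $u_X=e^{-X}ue^X\in N_0$. The substitution $x\mapsto xu_X^{-1}$ preserves $G_E$, whence
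\begin{equation}\label{pair}
\int_{G_E}\beta(x)\,(f^P-f^{P'})(xe^{-X})\,dx
=\int_\omega\int_{G_E}\big(\beta(xu_X^{-1})-\beta(x)\big)f^{P'}(xe^{-X})\,dx\,du .
\end{equation}
Every root of $\fa_0$ in $U$ is a sum of elements of $F'$ involving $\lambda$, and all elements of $F'$ are positive on $X$. Therefore $\log u_X=O(e^{-c|X|})$ for $u\in\omega$. Since $\beta\in C_c^1(G)$, \eqref{pair} is $O(e^{-c|X|}\sup|f|)$. The same bound follows for \eqref{block}.
\end{proof}

Lemma 5.2 and Proposition 5.3 show that
\[
\Big|\int_{G/\Gamma}Q(x)f(x)\,dx\Big|\le B'\sup|f|
\]
for compactly supported $f$, with $B'$ independent of the support. Choosing $f$ so that $|f|\le1$ and $Qf=|Q|$ on a compact set, and $f=0$ elsewhere, we conclude that $Q$ is integrable.

Next let $f$ run through the characteristic functions of an exhaustion of $G/\Gamma$ by compact sets. Each $f^P$ tends to $1$ boundedly, so $I_\gamma(f:X)\to I_\gamma(1:X)$. By Proposition 5.3 and dominated convergence, Lemma 5.2 remains true for $f=1$. But $W_\gamma1(xe^{-X})=w(T(x)+X)$, and so
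\[
\int_{\fa_0}I_\gamma(1:X)\,dX=\int_G\beta(x)\,v_{\fa_0}(x:\bH)\,dx
=\int_{G/A_0\Theta}\alpha(x\gamma x^{-1})\,v_{\fa_0}(x:\bH)\,dx .
\]
This is the formula of the Introduction.

To expand it in $\bH$, apply \eqref{splitv} to the families $T=(-H_P(x))_P$ and $Z=(\bH(P))_P$. Given $P=MAN\in\sP(\gamma)$ with $\gamma\in M$, write $x=kmna$. Then $v^P(T)$ depends only on $m$; call it $v_{\fa_0^\dagger}(m)$. For the test function we use the customary notation
\[
\alpha^P(m)=\int_K\int_N\alpha(kmnk^{-1})\,dn\,dk .
\]
By \eqref{HC},
\[
\int_{G/A_0\Theta}\alpha(x\gamma x^{-1})\,v^P(T)\,dx
=\frac1{D_P(\gamma)}\int_{M/A_0^\dagger\Theta}\alpha^P(m\gamma m^{-1})\,v_{\fa_0^\dagger}(m)\,dm .
\]
Finally, $M/A_0^\dagger\Theta$ covers $M/A_0^\dagger(\Gamma_\gamma\cap M)$ with degree $[\Gamma_\gamma\cap M:\Theta]$. On the latter space, $v_{\fa_0^\dagger}$ is understood as its mean over the fibers, which changes nothing when it is constant on them. We have proved:

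\begin{theorem}
Let $\alpha\in C_c^1(G)$, and let $\bH$ be any truncation parameter. The integral defining $\bK(\bH:\alpha:\Greg)$ converges absolutely. Its value is
\[
\sum_{\{\gamma\}_\Gamma\subset\Greg}\frac1{[\Gamma_\gamma:\Gamma_\gamma\cap L_0(\gamma)]}
\int_{G/A_0(\gamma)(\Gamma_\gamma\cap L_0(\gamma))}\alpha(x\gamma x^{-1})\,v_{\fa_0(\gamma)}(x:\bH)\,dx,
\]
and this equals
\begin{multline*}
\sum_{\{\gamma\}_\Gamma\subset\Greg}\ \sum_{P\in\sP(\gamma)}
\frac{p(\Gamma:P:\bH(P))}{[\Gamma_\gamma:\Gamma_\gamma\cap M]\;|\det(\Ad(\gamma)|\fn-1)|}\\
\times\int_{M/A_0^\dagger(\gamma)(\Gamma_\gamma\cap M)}\alpha^P(m\gamma m^{-1})\,v_{\fa_0^\dagger(\gamma)}(m)\,dm .
\end{multline*}
Only finitely many classes contribute, and the integrands have compact support. In particular, $\bK(\bH:\alpha:\Greg)$ is a polynomial in $\bH$.
\end{theorem}

\section{Passage to the Reference Parabolics}

Our last task is to rewrite Theorem 5.4 in terms of representatives $P_{i\mu}$ of the $\Gamma$-conjugacy classes in $\sC_\Gamma$. Each is taken with its special Levi subgroup, the one stable under the Cartan involution. Lemma 5.1 will account for all the multiplicities.

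Let $P=MAN$ be one of the $P_{i\mu}$, and let $\Delta_M$ be the image of $\Delta\cap P$ in $\Gamma_M$. Put $\sC_0^\dagger=\{P_0\cap M:P_0\in\sC_0,\ P_0\subset P\}$, a union of association classes of $M$. For $\delta\in\Gamma_M\cap P_0$ we have $D_{P_0}(\delta)=D_{P_0\cap M}(\delta)D_P(\delta)$. So \eqref{Delta} and Proposition 3.2 give
\[
\Delta_M=\{\delta\in(\Gamma_M)_{\sC_0^\dagger,\sC_0^\dagger}:D_P(\delta)\ne0\}.
\]
By \S3, each such $\delta$ determines a Levi subgroup $M_0(\delta)A_0^\dagger(\delta)$ of $M$ and a group $\Theta(\delta)=(\Gamma_M)_\delta\cap M_0(\delta)$.

Let $\bHO$ be a second truncation parameter. The components orthogonal to $\fa_P$ of the $\bHO(P')$, $P'\subset P$, form a truncation parameter $I_M(\bHO)$ for $M$. From now on form $T(x)$ with $\bHO$, and put $Z_P=\bH(P)-\bHO(P)$. We show the dependence of $w$ on $\gamma$ by a subscript.

Folded back to $G/\Gamma$, the first formula of Theorem 5.4 reads
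\[
\bK(\bH:\alpha:\Delta)=\int_{G/\Gamma}\sum_{\gamma\in\Delta}\alpha(x\gamma x^{-1})\,w_\gamma(T(x)+Z)\,dx .
\]
Insert \eqref{splitw}. Each of its terms is bounded and, up to a null set, has bounded support along $xA_0$, locally uniformly in $x$. By Proposition 3.1, the resulting sum over pairs $(\gamma,P)$ is absolutely integrable. We may therefore unfold it with respect to $P$, and obtain
\[
\sum_{P=P_{i\mu}}\int_{G/\Gamma\cap P}\ \sum_{\gamma\in\Delta\cap P}\alpha(x\gamma x^{-1})\,w_\gamma^P(T(x))\,g_P(T_P(x),Z_P)\,dx .
\]
Write $x=kamn$, so that $dx=\det(\Ad(a)|\fn)\,dk\,da\,dm\,dn$. Let $\delta\in\Delta_M$ be the image of $\gamma$. Then
\[
w^P_\gamma(T(x))=w_\delta(T^M(m)),\qquad T_P(x)=\bHO(P)-\log a,
\]
where $w_\delta$ and $T^M$ are formed for $(M,\Gamma_M)$ and $I_M(\bHO)$.

Apply Lemma 5.1 to each coset $\gamma(\Gamma\cap N)$. The sum over the coset, integrated over $n$ and $k$, gives $\det(\Ad(a)|\fn)^{-1}\alpha^P(m\delta m^{-1})$. The determinants cancel, and the integral over $a$ gives the Arthur polynomial. So the term of $P$ is
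\[
p(\Gamma:P:Z_P)\int_{M/\Gamma_M}\sum_{\delta\in\Delta_M}\alpha^P(m\delta m^{-1})\,w_\delta(T^M(m))\,dm .
\]
Unfolding over the $\Gamma_M$-conjugacy classes and integrating over $A_0^\dagger(\delta)$, we arrive at:

\begin{theorem}
Let $\alpha\in C^1_c(G)$. For all $\bH$ and $\bHO$, $\bK(\bH:\alpha:\Greg)$ has the value
\begin{multline*}
\sum_{P=P_{i\mu}}\ \sum_{\{\delta\}_{\Gamma_M}\subset\Delta_M}
\frac{p(\Gamma:P:\bH(P)-\bHO(P))}{[(\Gamma_M)_\delta:\Theta(\delta)]}\\
\times\int_{M/A_0^\dagger(\delta)\Theta(\delta)}\alpha^P(m\delta m^{-1})\,v_{\fa_0^\dagger(\delta)}(m:I_M(\bHO))\,dm .
\end{multline*}
\end{theorem}

\begin{remark}
This is Theorem 6.3 of [2-(d)]. The condition $D_P(\delta)\ne0$ is not displayed there, but it is implicit in the derivation, where every $\delta$ comes from an element of $\Delta$. It cannot be dropped. For $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $\sC_0$ the class of proper cuspidal parabolics, $\Delta$ is empty, while both elements of $\Gamma_M=\{\pm1\}$ are regular in $M$.
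\end{remark}

\section*{REFERENCES}
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.35em}

Arthur, J.:

[1-(a)]\quad The characters of discrete series as orbital integrals, \emph{Invent. Math.} \textbf{32} (1976), 205--261.

[1-(b)]\quad A trace formula for reductive groups I, \emph{Duke Math. J.} \textbf{45} (1978), 911--952.

[1-(c)]\quad The trace formula in invariant form, \emph{Ann. of Math.} \textbf{114} (1981), 1--74.

[1-(d)]\quad An introduction to the trace formula, \emph{Clay Math. Proc.} \textbf{4} (2005), 1--263.

\medskip
Osborne, M. S., and Warner, G.:

[2-(a)]\quad \emph{The Theory of Eisenstein Systems}, Academic Press, New York, 1981.

[2-(b)]\quad The Selberg trace formula II, \emph{Pacific J. Math.} \textbf{106} (1983), 307--496.

[2-(c)]\quad The Selberg trace formula VI, \emph{Amer. J. Math.} \textbf{107} (1985), 1369--1437.

[2-(d)]\quad The Selberg trace formula IX: Contribution from the conjugacy classes (the regular case), arXiv:2010.11318.

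\medskip
Finis, T., and Lapid, E.:

[3]\quad On the continuity of the geometric side of the trace formula, arXiv:1512.08753.

\medskip
Hoffmann, W.:

[4]\quad The trace formula and prehomogeneous vector spaces, arXiv:1412.8673.

\medskip
Jacquet, H., Lapid, E., and Rogawski, J.:

[5]\quad Periods of automorphic forms, \emph{J. Amer. Math. Soc.} \textbf{12} (1999), 173--240.

\medskip
Langlands, R. P.:

[6]\quad \emph{On the Functional Equations Satisfied by Eisenstein Series}, Lecture Notes in Math. \textbf{544}, Springer, 1976.

\medskip
Li, H.:

[7]\quad An infinitesimal variant of Guo--Jacquet trace formula II, arXiv:2001.07083.

\medskip
Moore, C. C.:

[8]\quad Decomposition of unitary representations defined by discrete subgroups of nilpotent groups, \emph{Ann. of Math.} \textbf{82} (1965), 146--182.

\medskip
Zydor, M.:

[9]\quad Periods of automorphic forms over reductive subgroups, arXiv:1903.01697.

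\end{document}
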